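# The Gitik–Shelah theorem on the Weak Hypothesis without monotone representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitik and Shelah excluded certain failures of Shelah's Weak Hypothesis above a singular cardinal $\kappa$. They assumed that the regular cardinals involved have a monotone system of representations below $\kappa$. We remove that assumption. Suppose that $\kappa>2^{\aleph_0}$ has countable cofinality and that $\operatorname{pp}\sigma=\sigma^+$ for all large singular $\sigma<\kappa$ of cofinality $\aleph_1$. Then, for every $\lambda$, at most $2^{\aleph_0}$ singular $\mu\in(\kappa,\operatorname{pp}\kappa]$ satisfy $\mu<\lambda\le\operatorname{pp}\mu$. Moreover, $\operatorname{pp}\mu<\mu^{+\omega_4}$ for every singular $\mu$ in this interval of cofinality greater than $2^{\aleph_0}$. All results are theorems of ZFC.

## 1. Introduction

Write $\mathfrak c=2^{\aleph_0}$. Shelah's Weak Hypothesis (SWH) says that, for every $\lambda$, only countably many singular $\mu<\lambda$ have $\operatorname{pp}\mu\ge\lambda$.

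### Previous results

Gitik and Shelah [GS, Theorem 1] proved that the following conditions cannot all hold.

* **(a)** $\kappa_1<\kappa_*$, $\operatorname{cf}\kappa_1=\aleph_0$ and $\operatorname{cf}\kappa_*>\mathfrak c$.
* **(b)** $\operatorname{pp}\sigma=\sigma^+$ for all large singular $\sigma<\kappa_1$ of cofinality $\mathfrak c^+$.
* **(c)** $\kappa_*=\sup\{\mu<\kappa_*:\operatorname{cf}\mu=\aleph_0,\ \operatorname{pp}\mu>\kappa_*^+\}$.
* **(d)** There are a filter $D$ on $\omega$ containing the cofinite sets, an increasing sequence $\langle\lambda_\alpha:\alpha<\operatorname{cf}\kappa_*\rangle$ of regular cardinals cofinal in $(\kappa_1,\kappa_*)$, and a $<_D$-increasing sequence of functions $f_{\lambda_\alpha}$ representing $\lambda_\alpha$. Moreover, every regular $\lambda\in(\lambda_\alpha,\lambda_\beta)$ is represented by some $f$ with $f_{\lambda_\alpha}<_Df<_Df_{\lambda_\beta}$.

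Here $f$ *represents* $\lambda$ if $f:\omega\to\mathrm{Reg}\cap[\mathfrak c^+,\kappa_1)$, $\lim_Df=\kappa_1$ and $\operatorname{tcf}(\prod_nf(n)/D)=\lambda$.

Condition (d) implies $\mathfrak c<\kappa_1$ and $\operatorname{pp}\kappa_1\ge\kappa_*$. It also demands monotonicity, and the authors remark that it "seems to be problematic in ZFC". Their variants all retain it. Remark 1.3(2) of [GS] uses cofinality $\aleph_1$ in (b) and $\operatorname{pp}\mu\ge\kappa_*$ in (c), and Theorems 1.5 and 1.6 allow larger gaps in (b). Their Theorems 2 and 2.4 are covering theorems that do not assume (d), but (d) is used again in deducing Theorem 1 from them.

Gitik [G1] bounded the number of witnesses against SWH by $\aleph_1$, for $\lambda>2^{\aleph_2}$, if there is no inner model with a strong cardinal. He later showed from large cardinals that SWH can fail with arbitrarily many witnesses [G2]; see also [E, §6]. Some hypothesis is therefore needed for any such bound. I know of no earlier bound derived from a hypothesis like (b) alone.

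### New results

For singular $\kappa$, put
$$W(\kappa,\lambda)=\{\mu\text{ singular}:\ \kappa<\mu\le\operatorname{pp}\kappa,\ \ \mu<\lambda\le\operatorname{pp}\mu\}.$$

**Theorem A.** *Let $\kappa>\mathfrak c$ be a cardinal of cofinality $\aleph_0$. Suppose that $\operatorname{pp}\sigma=\sigma^+$ for all large singular $\sigma<\kappa$ of cofinality $\aleph_1$. Then:*

1. *$|W(\kappa,\lambda)|\le\mathfrak c$ for every $\lambda$.*
2. *If $\mu\in(\kappa,\operatorname{pp}\kappa]$ is singular and $\operatorname{cf}\mu>\mathfrak c$, then $\operatorname{pp}\mu<\mu^{+\min\{\omega_4,\mathfrak c^+\}}$.*

Thus, in the $\aleph_1$ form of the Gitik–Shelah theorem, **(d) can be replaced by its immediate consequences $\mathfrak c<\kappa_1$ and $\operatorname{pp}\kappa_1\ge\kappa_*$**. The threshold $\operatorname{cf}\kappa_*>\mathfrak c$ is unchanged, and the cardinals $\mu$ in (c) may have any cofinality.

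The gap bound in part 2 does not depend on $\mu$. Unlike Shelah's bound $\operatorname{pp}\aleph_\delta<\aleph_{|\delta|^{+4}}$ for $\delta<\aleph_\delta$, it also applies at fixed points of the aleph function.

**Theorem B.** *Let $\kappa$ be singular of cofinality $\aleph_0$.*

1. *In Theorem A it suffices to assume $\operatorname{pp}\sigma<\sigma^{+\omega_1}$, provided the bound in part 1 and the lower bound on $\operatorname{cf}\mu$ in part 2 are changed to $\mathfrak c+\aleph_2$.*
2. *If $\mathfrak c<\kappa$ and the original condition (b) holds below $\kappa$, then $|W(\kappa,\lambda)|\le\min\{\mathfrak c^{+4},2^{\mathfrak c}\}$ for every $\lambda$.*
3. *Suppose that $\operatorname{pp}\sigma=\sigma^+$ for all large singular $\sigma<\kappa$ of cofinality $\aleph_1$. If $\theta\in[\aleph_5,\kappa)$ is regular and $|W(\kappa,\lambda)|\ge\theta$ for some $\lambda$, then some countable set $c$ of regular cardinals has $|\operatorname{pcf}c|\ge\theta$.*

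Part 3 is a partial converse to Shelah's theorem that $|\operatorname{pcf}a|>|a|$ implies the failure of SWH.

If (d) is retained, the original theorem has a stronger conclusion.

**Theorem C.** *Assume (a) and (d), with $\operatorname{cf}\kappa_*=\mathfrak c^+$, and let $1\le\ell<\omega$. If $\operatorname{pp}\sigma\le\sigma^{+\ell}$ for all large singular $\sigma<\kappa_1$ of cofinality $\mathfrak c^+$, then $\operatorname{pp}\kappa_*\le\kappa_*^{+\ell}$.*

This implies Theorems 1 and 1.5 of [GS].

I do not know whether the bound in Theorem B(2) can be lowered. The closing question of [GS], which concerns $\operatorname{cf}\kappa_*=\aleph_1$, is not settled here.

The main new step is Lemma 5. We project a pcf space onto its points in an elementary submodel. The hypothesis below $\kappa$ forces certain clopen sets to have small projections. Many overlapping pseudopowers would produce such a clopen set with a large projection.

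## 2. Preliminaries

A set $a$ of regular cardinals is *progressive* if $|a|<\min a$. Let $\operatorname{pcf}_\omega a$ be the union of the sets $\operatorname{pcf}c$ for countable $c\subseteq a$.

For $\operatorname{cf}\sigma\le\chi<\sigma$, let $\mathrm{PP}_\chi(\sigma)$ be the set of all $\operatorname{cf}(\prod c/D)$, where $c\subseteq\mathrm{Reg}\cap\sigma$, $|c|\le\chi$, and $D$ is an ultrafilter on $c$ containing no set bounded in $\sigma$. Its supremum is $\operatorname{pp}_\chi\sigma$. The subscript is omitted when $\chi=\operatorname{cf}\sigma$.

We use the following theorems of Shelah [S]. See [AM] for F1, F2, F5 and F6. See [S, II §2] or [E, §1] for F3 and F4.

* **F1.** If $a$ is progressive, then $a\subseteq\operatorname{pcf}a$, $\min\operatorname{pcf}a=\min a$, $|\operatorname{pcf}a|\le2^{|a|}$, and $\operatorname{pcf}a$ has a maximum. The operation pcf preserves finite unions. For each $x\in\operatorname{pcf}a$ there is $b_x\subseteq a$ with $\max\operatorname{pcf}b_x=x$ and $x\notin\operatorname{pcf}(a\setminus b_x)$.
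* **F2** (transitivity and localization). If $a$ and $b\subseteq\operatorname{pcf}a$ are progressive, then $\operatorname{pcf}b\subseteq\operatorname{pcf}a$. Each member of $\operatorname{pcf}b$ lies in $\operatorname{pcf}b'$ for some $b'\subseteq b$ with $|b'|\le|a|$.
* **F3** (no holes). $\mathrm{PP}_\chi(\sigma)$ is a nonempty initial segment of the regular cardinals above $\sigma$.
* **F4** (inverse monotonicity). If $\chi<\sigma<\nu$, both $\sigma$ and $\nu$ are cardinals of cofinality at most $\chi$, and $\operatorname{pp}_\chi\sigma\ge\nu$, then $\operatorname{pp}_\chi\sigma\ge\operatorname{pp}_\chi\nu$.
* **F5.** If $\nu$ is singular of uncountable cofinality, there is a club $C\subseteq\nu$ of cardinals with $\max\operatorname{pcf}\{\sigma^+:\sigma\in C\}=\nu^+$.
* **F6** (club guessing). For infinite $\chi$, there is a family of at most $\chi^{+3}$ subsets of $\chi^{+3}$, each of order type $\chi^+$, such that every club of $\chi^{+3}$ includes one of them.

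By F3, for an uncountable cardinal $\gamma<\sigma$, the inequalities $\operatorname{pp}_\chi\sigma<\sigma^{+\gamma}$ and $|\mathrm{PP}_\chi(\sigma)|<\gamma$ are equivalent.

The three lemmas of this section are versions of known facts, proved in the forms we need. The first is Shelah's argument for the $\aleph_{\omega_4}$ bound.

**Lemma 1.** *Let $\chi$ be infinite, and let $a$ be a set of at most $\chi$ regular cardinals with $\min a>\chi^+$.*

1. *There is no sequence $\langle x_i:i<\chi^+\rangle$ in $\operatorname{pcf}a$ with $x_i>\sup\operatorname{pcf}\{x_j:j<i\}$ for all $i$.*
2. *If $\theta\ge\chi^{+4}$ is regular and $\langle\mu_i:i<\theta\rangle$ is an increasing continuous sequence of cardinals above $\theta$, then some $\mu_i^+$ is not in $\operatorname{pcf}a$.*

*Proof.* (1) By localization, $\max\operatorname{pcf}\{x_j:j<\chi^+\}$ would belong to $\operatorname{pcf}\{x_j:j<i\}$ for some $i$. It would then be smaller than $x_i$, which is impossible.

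(2) Suppose otherwise. Let $\mu=\sup_i\mu_i$, and let $\mathcal S$ be a family as in F6. Choose an increasing continuous subsequence $\langle\nu_k:k\le\chi^{+3}\rangle$ of the $\mu_i$ such that, for every $S\in\mathcal S$ and $k<\chi^{+3}$, the cardinal
$$\sup\operatorname{pcf}\{\nu_l^+:l\in S\cap(k+1)\}$$
is below $\nu_{k+1}$ whenever it is below $\mu$. This is possible because $\operatorname{cf}\mu>\chi^{+3}$.

By F5 and F6, some $S\in\mathcal S$ satisfies
$$\max\operatorname{pcf}\{\nu_l^+:l\in S\}\le(\nu_{\chi^{+3}})^+<\mu.$$
Enumerate $S$ increasingly as $\langle s_i:i<\chi^+\rangle$, and put $x_i=\nu_{s_{i+1}}^+$. Then $\sup\operatorname{pcf}\{x_j:j<i\}<\nu_{s_i+1}<x_i$ for all $i$, contradicting (1). ∎

Let $A$ be a set of at most $\chi$ regular cardinals with $\min A>\chi^+$, and let $X=\operatorname{pcf}A$. By F1 and F2,
$$\overline Y=\bigcup\{\operatorname{pcf}c:c\subseteq Y,\ |c|\le\chi\}$$
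is a topological closure operation on $X$. The set $A$ is dense, and $\overline Y=\operatorname{pcf}Y$ when $|Y|\le\chi$. We do not assume that $X$ is progressive.

**Lemma 2.** *$X$ is compact Hausdorff and has a base of clopen sets. Every infinite closed $K\subseteq X$ has exactly $|K|$ relatively clopen subsets.*

*Proof.* Every nonempty closed set has a maximum. Otherwise we could recursively choose in it a sequence forbidden by Lemma 1(1).

Given an open cover, remove from $X$ a member of the cover containing $\max X$. Then remove a member containing the maximum of what remains, and continue. The maxima decrease, so this produces a finite subcover.

The set $V_x=X\setminus\operatorname{pcf}(A\setminus b_x)$ is an open neighbourhood of $x$ contained in $\operatorname{pcf}b_x$. Hence $\max V_x=x$. If $x<y$, the open sets $V_x$ and $X\setminus\operatorname{pcf}b_x$ separate $x$ and $y$. The least point of any nonempty subspace is isolated in it. So $X$ is compact, Hausdorff and totally disconnected, and therefore has a clopen base.

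Choose clopen $U_x$ with $x\in U_x\subseteq V_x$. The sets $U_x\cap K$, for $x\in K$, are distinct and separate the points of $K$. By compactness they generate its clopen algebra. ∎

Suppose that $Y$ is a set of at most $\chi$ regular cardinals with $\min Y>\chi^+$. Let $\sigma$ be a limit ordinal in which $Y\cap\sigma$ is unbounded. Then $\sigma$ is a singular cardinal. Define
$$P(Y,\sigma)=\bigcap_{\xi<\sigma}\operatorname{pcf}(Y\cap(\xi,\sigma)).$$
We have
$$\emptyset\ne P(Y,\sigma)\subseteq\mathrm{PP}_\chi(\sigma),\qquad
\operatorname{pcf}(Y\cap\sigma)=P(Y,\sigma)\cup\bigcup_{\xi<\sigma}\operatorname{pcf}(Y\cap\xi).\tag{1}$$

Nonemptiness follows from compactness, and the equality from finite additivity. For the inclusion, let $x\in P(Y,\sigma)$. Take an ultrafilter $D$ on $Y\cap\sigma$ containing all final segments and the traces of all neighbourhoods of $x$. The cofinality of the ultraproduct lies in the closure of every member of $D$, so it equals $x$.

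We record two further observations.

* **O1.** If $Q\subseteq\mathrm{PP}_\chi(\sigma)$, $|Q|\le\chi$ and $\xi<\sigma$, then $Q\subseteq P(Y,\sigma)$ for some such $Y\subseteq(\xi,\sigma)$. Take a union of final segments of witnesses.
* **O2.** Every $x\in\operatorname{pcf}Y\setminus Y$ belongs to $P(Y,\sigma)$ for some $\sigma\le\sup Y$. Take the least $\sigma$ with $x\in\operatorname{pcf}(Y\cap\sigma)$ and use (1).

The next lemma is a reflection statement of Silver's type; compare [S, II §2].

**Lemma 3.** *Let $\sigma$ be singular and $\gamma\le\tau\le\operatorname{cf}\sigma\le\chi<\sigma$, with $\tau$ regular and uncountable. If $|\mathrm{PP}_\chi(\sigma)|\ge\gamma$, then for every $\xi<\sigma$ there is a singular $\sigma'\in(\xi,\sigma]$ of cofinality $\tau$ with $|\mathrm{PP}(\sigma')|\ge\gamma$.*

*Proof.* By O1, choose $Y\subseteq(\xi,\sigma)$ and $Q\subseteq P(Y,\sigma)$ with $|Q|=\gamma$. Let $\mathcal B$ be an algebra of at most $\tau$ clopen subsets of $\operatorname{pcf}Y$ separating the points of $Q$.

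For each $U\in\mathcal B$ meeting $Q$, the set $U\cap Y$ is unbounded in $\sigma$. There is $\sigma'\in(\xi,\sigma]$ of cofinality $\tau$ in which all these sets are unbounded. If $\operatorname{cf}\sigma=\tau$, take $\sigma'=\sigma$. Otherwise intersect their clubs of limit points.

Choose $Y'\subseteq Y\cap\sigma'$ of size $\tau$ such that each such $U\cap Y'$ is still unbounded in $\sigma'$. For $q\in Q$, compactness gives $q'\in P(Y',\sigma')$ lying in every $U\in\mathcal B$ that contains $q$. The map $q\mapsto q'$ is injective. Finally, $P(Y',\sigma')\subseteq\mathrm{PP}(\sigma')$ by (1). ∎

## 3. The general theorem

**Main Theorem.** *Let $\kappa$ be singular of cofinality $\aleph_0$. Let $\rho<\eta<\theta<\kappa$ be infinite cardinals, with $\theta$ regular. Assume:*

* **(H1)** *Either $\eta=\rho^+$ and $\operatorname{pp}\sigma=\sigma^+$ for all large singular $\sigma<\kappa$ of cofinality $\rho^+$; or $\eta=\rho^{++}$ and $\operatorname{pp}\sigma<\sigma^{+\rho^+}$ for all such large $\sigma$.*
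* **(H2)** *$\operatorname{cf}([\rho]^{\le\aleph_0},\subseteq)\le\rho$, and $|\operatorname{pcf}c|<\theta$ for every countable progressive $c$.*
* **(H3)** *Either $\theta\ge\eta^{+4}$ or $\theta>\eta^\rho$.*

*Put $\gamma=\min\{\rho^{+4},(2^\rho)^+\}$. Then:*

1. *$|W(\kappa,\lambda)|<\theta$ for every $\lambda$.*
2. *$\operatorname{pp}\mu<\mu^{+\gamma}$ for every singular $\mu\in(\kappa,\operatorname{pp}\kappa]$ with $\operatorname{cf}\mu\ge\theta$.*

Theorems A and B are the following instances. In the first three rows, (H2) holds by F1 and the choice of $\rho$. In the last row we take the contrapositive.

| Result | $\rho$ | $\eta$ | $\theta$ |
|---|---|---|---|
| A | $\aleph_0$ | $\aleph_1$ | $\mathfrak c^+$ |
| B(1) | $\aleph_0$ | $\aleph_2$ | $(\mathfrak c+\aleph_2)^+$ |
| B(2) | $\mathfrak c$ | $\mathfrak c^+$ | $\min\{\mathfrak c^{+5},(2^{\mathfrak c})^+\}$ |
| B(3) | $\aleph_0$ | $\aleph_1$ | the given $\theta$ |

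For the rest of this section, assume the hypotheses of the Main Theorem. By (H3), $\gamma\le\theta$. All pcf spaces carry the topology defined with $\chi=\theta$.

Fix a cardinal $\kappa_0\in(\theta^+,\kappa)$ such that every singular $\sigma\in(\kappa_0,\kappa)$ of cofinality $\rho^+$ satisfies the bound in (H1) and has $\operatorname{pp}\sigma<\kappa$. This is possible. If the singular cardinals of cofinality $\rho^+$ are bounded in $\kappa$, take $\kappa_0$ above them. Otherwise $\sigma^{+\rho^+}<\kappa$ for every cardinal $\sigma<\kappa$.

Lemma 3, applied with both $\tau$ and the size parameter equal to $\rho^+$, gives
$$|\mathrm{PP}_\theta(\sigma)|\le\rho\quad\text{for every singular }\sigma\in(\kappa_0,\kappa)\text{ with }\rho<\operatorname{cf}\sigma\le\theta.\tag{2}$$

**Lemma 4.** *If $Y\subseteq\mathrm{Reg}\cap(\kappa_0,\kappa)$ and $|Y|\le\eta$, then $|\operatorname{pcf}Y|\le\eta^\rho$.*

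*Proof.* We show by induction on $\sigma\le\kappa$ that $K_\sigma=\operatorname{pcf}(Y\cap\sigma)$ has size at most $\eta^\rho$. The only nontrivial case is a limit $\sigma$ in which $Y\cap\sigma$ is unbounded. Then $\operatorname{cf}\sigma\le\eta$. Fix a cofinal sequence $\langle\xi_i:i<\operatorname{cf}\sigma\rangle$ in $\sigma$.

If $\operatorname{cf}\sigma>\rho$, then $\sigma<\kappa$. By (1), $K_\sigma=P(Y,\sigma)\cup\bigcup_iK_{\xi_i}$, and (2) gives the required bound.

If $\operatorname{cf}\sigma\le\rho$, note that $\bigcup_iK_{\xi_i}$ is dense in $K_\sigma$. A clopen subset of $K_\sigma$ is therefore determined by its traces on the $K_{\xi_i}$. By Lemma 2, $|K_\sigma|\le(\eta^\rho)^\rho=\eta^\rho$. ∎

### Projection onto a submodel

Let $A\subseteq\mathrm{Reg}\cap(\kappa_0,\kappa)$ be nonempty with $|A|\le\theta$, and let $X=\operatorname{pcf}A$. In the applications we start with a set $Y\subseteq\mathrm{Reg}\cap(\kappa,\operatorname{pp}\kappa)$ of size at most $\theta$. By F3, we can then choose $A$ so that $Y\subseteq\operatorname{pcf}_\omega A$.

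Fix a sufficiently large regular $\Theta$. Call $N$ *suitable* if it is the union of an increasing chain $\langle N_i:i<\eta\rangle$ of elementary submodels of $H(\Theta)$ such that
$$|N_i|=\eta,\qquad N_i\in N_{i+1},\qquad(\eta+1)\cup\{A,\kappa,\kappa_0,\theta\}\subseteq N_0.$$
Any finitely many further parameters can be put into $N_0$. A suitable $N$ has the following properties.

* **N1.** Every member of $N$ of size at most $\eta$ is a subset of $N$.
* **N2.** Every subset of $N$ of size at most $\rho$ is included in a member of $N$ of size at most $\rho$.
* **N3.** If $\eta=\rho^{++}$, the supremum of any $\rho^+$ ordinals from $N$ belongs to $N$.

N1 holds because $\eta+1\subseteq N$. For N2, the given set is included in some $N_i$. Since $\eta$ is $\rho^+$ or $\rho^{++}$, there is a cofinal family in $[N_i]^{\le\rho}$ of size $\eta$. Choose one in $N$ and apply N1. For N3, the ordinals lie in some $N_i$. The closure of $N_i\cap\mathrm{Ord}$ under suprema has size $\eta$ and belongs to $N$, so N1 applies again.

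For $x\in X$, define
$$\pi(x)=\min\{\max F:F\in N\text{ is a closed subset of }X\text{ and }x\in F\}.$$
Thus $\pi(x)\in X\cap N$. For every closed $F\in N$ and every $Z\subseteq X$,
$$x\in F\ \Longrightarrow\ \pi(x)\in F,\tag{3}$$
$$x\in\overline Z\text{ and }\pi[Z]\subseteq F\ \Longrightarrow\ \pi(x)\in F.\tag{4}$$

For (3), intersect $F$ with a closed set attaining the minimum. The intersection must also have maximum $\pi(x)$.

For (4), suppose that $\pi(x)\notin F$. By elementarity there is a clopen $U\in N$ with $F\subseteq U$ and $\pi(x)\notin U$. Applying (3) to $X\setminus U$ shows that $Z\subseteq U$. Hence $x\in U$, contradicting (3).

Finally, put
$$E=\operatorname{pcf}(N\cap X\cap\kappa).$$
This is a closed subset of $X$, and it is the pcf of a subset of $\mathrm{Reg}\cap(\kappa_0,\kappa)$ of size at most $\eta$.

**Lemma 5.** *If $B\subseteq X$ is clopen and disjoint from $E$, there is $a\in N$, with $a\subseteq X$ and $|a|\le\rho$, such that*
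$$\pi[B]\subseteq\operatorname{pcf}a,\qquad\pi[B\cap\operatorname{pcf}_\omega A]\subseteq\operatorname{pcf}_\omega a,\qquad|\operatorname{pcf}_\omega a|<\theta.$$

*Proof.* Since $\operatorname{cf}\kappa=\aleph_0$, the set $N\cap\kappa$ is cofinal in $\kappa$. Let $z\in B\cap A$. Then $z\notin N$, because $A\cap N\subseteq E$. As in the proof of [GS, Theorem 2], consider
$$\sigma=\sigma(z)=\min((N\cap\kappa)\setminus z)>z.$$
By elementarity and N1, $\sigma$ is a limit ordinal of cofinality greater than $\eta$. The ordinal $\sup(A\cap\sigma)$ belongs to $N\cap[z,\sigma]$, so it equals $\sigma$. Thus $\sigma$ is a singular cardinal with $\eta<\operatorname{cf}\sigma\le\theta$.

For every $\xi\in N\cap\sigma$ we have $z\in A\cap(\xi,\sigma)$. Hence $\pi(z)\in\operatorname{pcf}(A\cap(\xi,\sigma))$ by (3). Since $\pi(z)\in N$, elementarity gives this for every $\xi<\sigma$. Together with (1) and (2), this yields
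$$\pi(z)\in P(A,\sigma(z)),\qquad|P(A,\sigma(z))|\le\rho.\tag{5}$$

*Claim.* The function $z\mapsto\sigma(z)$ takes at most $\rho$ values on $B\cap A$.

Suppose not. Choose $z_i\in B\cap A$, for $i<\rho^+$, such that $\sigma_i=\sigma(z_i)$ is strictly increasing. Then $z_i<\sigma_i<z_{i+1}$. Let $\sigma'=\sup_i\sigma_i$. It has cofinality $\rho^+$, so $\kappa_0<\sigma'<\kappa$. Since $B$ is closed, (1) gives a point
$$q\in P(\{z_i:i<\rho^+\},\sigma')\subseteq B\cap\mathrm{PP}(\sigma').$$
We show that $q\in E$, which is a contradiction.

If $\eta=\rho^+$, then $\mathrm{PP}(\sigma')=\{q\}$. The points $y_i=\min(A\setminus(\sigma_i+1))$ belong to $A\cap N$ and are cofinal in $\sigma'$. By (1), $q\in\operatorname{pcf}\{y_i:i<\rho^+\}\subseteq E$.

If $\eta=\rho^{++}$, then $\sigma'\in N$ by N3. The set $\mathrm{PP}(\sigma')\in N$ has size at most $\rho$, so $q\in N$. Also $q<\kappa$ by the choice of $\kappa_0$. Again $q\in E$. This proves the Claim.

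By the Claim and (5), $|\pi[B\cap A]|\le\rho$. Use N2 to cover this set by some $a\in N$ with $a\subseteq X$ and $|a|\le\rho$. Since $B\cap A$ is dense in $B$, (4) gives $\pi[B]\subseteq\operatorname{pcf}a$.

By (H2), there is a cofinal family $\mathcal C\subseteq[a]^{\le\aleph_0}$ of size at most $\rho$. Take $\mathcal C\in N$, so that $\mathcal C\subseteq N$. The set $\operatorname{pcf}_\omega a=\bigcup_{c\in\mathcal C}\operatorname{pcf}c$ has size less than $\theta$, by (H2) and the regularity of $\theta$.

Finally, let $x\in B\cap\operatorname{pcf}d$, where $d\subseteq A$ is countable. As $B$ is open, $x\in\overline{B\cap d}$. Some $c\in\mathcal C$ includes $\pi[B\cap d]$, and (4) gives $\pi(x)\in\operatorname{pcf}c$. ∎

### Two applications of the projection

Let $\kappa\le\xi<\nu$, with $\nu$ singular. Say that $\nu$ is *closed above $\xi$* if $\operatorname{pp}_\theta\sigma<\nu$ for every singular $\sigma\in(\xi,\nu)$ of cofinality at most $\theta$. The division into cases according to this property goes back to Shelah; see [E]. If $\nu$ is closed above $\xi$, then O2 and (1) give
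$$\operatorname{pcf}Z\subseteq(\xi,\nu)\quad\text{whenever }Z\subseteq\mathrm{Reg}\cap(\xi,\nu)\text{ is bounded in }\nu\text{ and }|Z|\le\theta.\tag{6}$$

**Lemma 6.** *If $\nu\le\operatorname{pp}\kappa$ is closed above $\xi$ and $\eta<\operatorname{cf}\nu\le\theta$, then $\operatorname{pp}_\theta\nu<\nu^{+\gamma}$.*

*Proof.* Otherwise $Q=\{\nu^{+i+1}:i<\gamma\}\subseteq\mathrm{PP}_\theta(\nu)$. By O1, choose $Y\subseteq\mathrm{Reg}\cap(\xi,\nu)$ with $|Y|\le\theta$ and $Q\subseteq P(Y,\nu)$. Choose $A$ as above with $Y\subseteq\operatorname{pcf}_\omega A$, and a suitable $N$ with $Q\in N$. By F2, $Q\subseteq X$.

First, $E\cap\nu$ is bounded in $\nu$. Otherwise we could recursively choose $x_i\in E\cap(\xi,\nu)$, for $i<\eta^+$, with
$$x_i>\sup\operatorname{pcf}\{x_j:j<i\}.$$
Indeed, at each stage there are at most $\eta<\operatorname{cf}\nu$ earlier points, so (6) applies. This contradicts Lemma 1(1) with $\chi=\eta$. Fix $\zeta\in(\xi,\nu)$ with $E\cap\nu\subseteq\zeta$.

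For each clopen $U\in N$ meeting $Q$, choose $y_U\in U\cap Y\cap(\zeta,\nu)$. There are at most $\eta$ such points. By (6), their closure $K$ is contained in $(\zeta,\nu)$, and so it is disjoint from $E$. Choose a clopen $B\supseteq K$ disjoint from $E$, and let $a$ be given by Lemma 5.

Let $q\in Q\cap N$. By compactness, some $x\in K$ belongs to every clopen $U\in N$ containing $q$. By (3), so does $\pi(x)$. Distinct points of $X\cap N$ are separated by a clopen set in $N$, so $\pi(x)=q$.

Hence $Q\cap N\subseteq\pi[B]\subseteq\operatorname{pcf}a$. Since $Q,a\in N$, elementarity gives $Q\subseteq\operatorname{pcf}a$. If $\gamma=(2^\rho)^+$, this contradicts F1. If $\gamma=\rho^{+4}$, it contradicts Lemma 1(2) with $\chi=\rho$. ∎

**Lemma 7.** *Every cardinal $\mu\in(\kappa,\operatorname{pp}\kappa]$ of cofinality $\theta$ is closed above some $\xi\in[\kappa,\mu)$.*

*Proof.* Suppose not. For $\xi\in[\kappa,\mu)$, let $\nu(\xi)$ be the least singular $\nu\in(\xi,\mu)$ with $\operatorname{cf}\nu\le\theta$ and $\operatorname{pp}_\theta\nu\ge\mu$. By minimality and F4, $\nu(\xi)$ is closed above $\xi$. Since $\mu\ge\nu(\xi)^{+\theta}\ge\nu(\xi)^{+\gamma}$, Lemma 6 gives
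$$\operatorname{cf}\nu(\xi)\le\eta.$$

Choose an increasing continuous sequence of cardinals $\langle\mu_i:i<\theta\rangle$, cofinal in $\mu$, with $\mu_0=\kappa$ and
$$\mu_i<\nu_i:=\nu(\mu_i)<\mu_{i+1}.$$
By F3 and O1, there are sets $Y_i\subseteq\mathrm{Reg}\cap(\mu_i,\nu_i)$ of size at most $\theta$ such that
$$\mu_j^+\in\operatorname{pcf}Y_i\qquad\text{for all }i<j<\theta.\tag{7}$$
Choose $A$ with $\bigcup_iY_i\subseteq\operatorname{pcf}_\omega A$. Take a suitable $N$ containing $\mu$ and $\langle\mu_i,\nu_i,Y_i:i<\theta\rangle$. Let $\delta=\sup(N\cap\theta)<\theta$.

There is $j\in[\delta,\theta)$ with $\mu_j^+\notin E$. If $\theta>\eta^\rho$, this follows from Lemma 4. If $\theta\ge\eta^{+4}$, it follows from Lemma 1(2). By (7), $\mu_j^+\in X$. Let $B$ be a clopen neighbourhood of $\mu_j^+$ disjoint from $E$, and let $a\in N$ be given by Lemma 5.

The set $\operatorname{pcf}_\omega a$ belongs to $N$ and has size less than $\theta=\operatorname{cf}\mu$. By elementarity, there is $i\in N\cap\theta$ with
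$$(\operatorname{pcf}_\omega a)\cap\mu\subseteq\mu_i.\tag{8}$$
Since $i<\delta\le j$, (7) gives a point $x\in B\cap Y_i$. By Lemma 5, $\pi(x)\in\operatorname{pcf}_\omega a$.

On the other hand, $\nu_i\in N$ and $\operatorname{cf}\nu_i\le\eta$, so $N\cap\nu_i$ is cofinal in $\nu_i$. Choose $\zeta\in N$ with $x<\zeta<\nu_i$. The closed set $F=\operatorname{pcf}(Y_i\cap\zeta)$ belongs to $N$ and contains $x$. By (3) and (6),
$$\pi(x)\in F\subseteq(\mu_i,\nu_i).$$
This contradicts (8). ∎

### Proof of the Main Theorem

We prove part 2 first. If $\operatorname{cf}\mu=\theta$, apply Lemmas 7 and 6. Suppose that $\operatorname{cf}\mu>\theta$ and $\operatorname{pp}\mu\ge\mu^{+\gamma}$. Lemma 3, with $\tau=\theta$ and $\chi=\operatorname{cf}\mu$, gives a singular $\mu'\in(\kappa,\mu)$ of cofinality $\theta$ with $|\mathrm{PP}(\mu')|\ge\gamma$. This contradicts the case just proved.

For part 1, suppose that $|W(\kappa,\lambda)|\ge\theta$, and let $\mu_*$ be the supremum of its first $\theta$ elements. Then $\operatorname{cf}\mu_*=\theta$ and $\kappa<\mu_*\le\min\{\lambda,\operatorname{pp}\kappa\}$. By Lemma 7, $\mu_*$ is closed above some $\xi$.

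Take $\mu\in W(\kappa,\lambda)\cap(\xi,\mu_*)$. We have
$$\operatorname{pp}\mu\ge\mu_*\ge\mu^{+\theta}\ge\mu^{+\gamma},$$
so $\operatorname{cf}\mu<\theta$ by part 2. But then $\operatorname{pp}_\theta\mu\ge\operatorname{pp}\mu\ge\mu_*$, contradicting the choice of $\xi$. ∎

This proves Theorems A and B.

## 4. Proof of Theorem C

This argument adapts the submodel method of [GS, Theorem 2].

Let $\theta=\mathfrak c^+$, and extend $D$ to an ultrafilter; this preserves (d). Choose $\kappa_0\in(\theta^+,\kappa_1)$ above which the assumed bound on pp holds.

Suppose that $Q\subseteq\mathrm{PP}(\kappa_*)$ has $\ell+1$ elements. By O1, choose $Y\subseteq\mathrm{Reg}\cap(\lambda_0,\kappa_*)$ with $|Y|\le\theta$ and $Q\subseteq P(Y,\kappa_*)$. For $\alpha<\theta$ and $y\in Y$ above $\lambda_\alpha$, use (d) to choose a representation $f_{\alpha,y}$ of $y$ such that
$$f_{\lambda_\alpha}<_Df_{\alpha,y}<_Df_{\lambda_\beta}\quad\text{for some }\beta<\theta.$$
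After a change on a $D$-null set, all its values exceed $\kappa_0$.

Let $A$ be the union of the ranges of the $f_{\alpha,y}$. Then $|A|\le\theta$ and $Y\cup Q\subseteq X=\operatorname{pcf}A$. If $U$ is a clopen neighbourhood of $y$, then $f_{\alpha,y}(n)\in U$ for $D$-almost all $n$. Otherwise $y$ would belong to $\operatorname{pcf}(A\setminus U)\subseteq X\setminus U$.

Choose pairwise disjoint clopen sets $U_0,\dots,U_\ell$, each meeting $Q$. Take $N\prec H(\Theta)$ containing all these objects, with $|N|=\mathfrak c$, $\mathfrak c+1\subseteq N$ and ${}^\omega N\subseteq N$. Let $\delta=N\cap\theta$, an ordinal below $\theta$. For $k\le\ell$, choose $y_k\in Y\cap U_k$ above $\lambda_\delta$, and put
$$g_k=f_{\delta,y_k},\qquad h_k(n)=\min((N\cap\kappa_1)\setminus g_k(n)).$$

Then $h_k\in N$, and $h_k>_Df_{\lambda_\alpha}$ for all $\alpha<\delta$. By elementarity, this holds for all $\alpha<\theta$. Hence $h_k>_Dg_{k'}$ for all $k,k'\le\ell$. Since $h_k$ takes values in $N$, it follows that $h_k\ge_Dh_{k'}$.

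There are therefore $n$ and $\sigma$ such that, for every $k\le\ell$,
$$h_k(n)=\sigma>g_k(n)\in A\cap U_k.$$
As $\sigma\in N$ and $N\cap[g_k(n),\sigma)=\emptyset$, the ordinal $\sigma$ is a limit of cofinality greater than $\mathfrak c$. Also $\sup(A\cap U_k\cap\sigma)$ belongs to $N\cap[g_k(n),\sigma]$, so it equals $\sigma$. Thus $\sigma\in(\kappa_0,\kappa_1)$ is singular of cofinality $\theta$.

By (1), the sets $P(A\cap U_k,\sigma)\subseteq U_k$ are $\ell+1$ disjoint nonempty subsets of $\mathrm{PP}(\sigma)$. This contradicts $\operatorname{pp}\sigma\le\sigma^{+\ell}$. ∎

To recover Theorems 1 and 1.5 of [GS], first reduce to $\operatorname{cf}\kappa_*=\mathfrak c^+$ as is done there, by taking $\mathfrak c^+$ of the $\lambda_\alpha$ interleaved with witnesses to (c). Suppose that cofinally many $\mu<\kappa_*$ of countable cofinality have $\operatorname{pp}\mu>\kappa_*^{+\ell}$. By F3, a union of $\mathfrak c^+$ countable witnesses gives a set $Y$ with $\kappa_*^{+\ell+1}\in P(Y,\kappa_*)\subseteq\mathrm{PP}(\kappa_*)$. This contradicts Theorem C.
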